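\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The exact range of speeds for solitary waves of the regularized short pulse and Ostrovsky equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all parameters and speeds for which $\partial_{tx}u+\alpha u+\partial_x^2u^k+\beta\partial_x^4u=0$, with $\alpha\beta\ne0$ and integer $k\ge2$, has a square integrable solitary wave. The previously known waves have speeds outside the range of linear phase speeds. We show that inside this range there is exactly one further case: the Ostrovsky equation ($k=2$, $\alpha\beta>0$) at the speed $-\frac52\sgn(\beta)\sqrt{\alpha\beta}$. At that speed there are infinitely many solitary waves, all with oscillating tails of size $1/|x|$. The proof uses a factorization of the profile, a comparison principle and the Cartwright--Littlewood fixed point theorem. No parameter is assumed small.
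\end{abstract}

\section{Introduction}

Weakly nonlinear waves subject to both long wave and short wave dispersion are modeled by
\begin{equation}\label{pde}
\partial_{tx}u+\alpha u+\partial_x^2u^k+\beta\partial_x^4u=0 .
\end{equation}
For $k=2$ this is Ostrovsky's equation for a rotating fluid \cite{O}. For $k=3$ it is the regularized short pulse equation (RSPE), obtained in nonlinear optics by Costanzino, Manukian and Jones \cite{CMJ}. Using Fenichel theory, they constructed a solitary wave $u(x-ct)$ when $\sqrt{|\alpha\beta|}/|c|$ is small and $c,\alpha,\beta$ have a common sign, positive if $k$ is odd.

Variational methods cover more speeds. Liu and Varlamov \cite{LV} and Levandosky and Liu \cite{LL} obtain ground states when $\alpha\beta>0$ and $c\sgn\beta>-2\sqrt{\alpha\beta}$, again with $\beta>0$ for odd $k$. These are the speeds at which no linear wave travels. Later work on multi-pulses \cite{MCJS}, uniqueness \cite{ZL} and stability \cite{PS} stays within this range. For $\alpha\beta<0$, the antisoliton theorem of Leonov \cite{Le} and of Galkin and Stepanyants \cite{GS} excludes solitary waves.

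This leaves the half-line of linear phase speeds for $\alpha\beta>0$, where the origin of the profile equations is a center. Choudhury, Ivanov and Liu \cite[Section 3]{CIL} record that no homoclinic orbits are known there. The recent paper \cite[Section 2]{FSS} states, without proof, that the Ostrovsky equation has no decaying solitons in the interior of this half-line. We show that this statement fails at one speed and that, for square integrable waves, it holds at all the others. Our main result, Theorem \ref{main}, says that \eqref{pde} has a square integrable solitary wave if and only if $\alpha\beta>0$, $\beta^k>0$, and
\[
c\sgn\beta>-2\sqrt{\alpha\beta}\qquad\text{or}\qquad k=2,\quad c\sgn\beta=-\tfrac52\sqrt{\alpha\beta}.
\]

At the exceptional speed the two linear wavenumbers are in the ratio $1:2$. It is classical that this resonance can destabilize a center whose Hamiltonian is indefinite \cite{Ma}. The difficulty is global: we must show that an orbit leaving the origin comes back, with no small parameter and no coercive functional. The resulting waves differ from the usual embedded solitons \cite{CMYK}, which are homoclinic to a saddle-center and decay exponentially.

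In Section \ref{general} we write the profile as a product of two solutions of Schr\"odinger equations. This gives the nonexistence results of Section \ref{nonexistence}. The resonant waves are constructed in Section \ref{existence}.

\section{General Properties of the Profile Equations}\label{general}

\subsection{Scaling and Dispersive Regimes}

Throughout, $k\ge2$ is an integer and $\alpha\beta\ne0$. A \emph{solitary wave} of speed $c$ is a nonzero solution $u\in C^4(\R)\cap L^2(\R)$ of
\[
(\beta u''+u^k-cu)''+\alpha u=0,\qquad u(z)\to0\ \text{ as }z\to\pm\infty .
\]
Every nonzero weak solution in $H^1(\R)$ qualifies. Measuring $z$ in units of $|\beta/\alpha|^{1/4}$ and $u$ in units of $\sgn(\beta)|\alpha\beta|^{1/(2k-2)}$, we obtain
\begin{equation}\label{profile}
(u''+bu+\sigma u^k)''+\sgn(\alpha\beta)u=0,\qquad b=-\frac{c\sgn\beta}{\sqrt{|\alpha\beta|}},\quad\sigma=(\sgn\beta)^k .
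\end{equation}
For $\alpha\beta>0$, linear waves $e^{i\omega z}$ satisfy $b=\omega^2+\omega^{-2}$, so they exist exactly when $b\ge2$. The regime of \cite{CMJ} is $b\to-\infty$.

\subsection{Hamiltonian Formulation}

Put $p=u'$, $w=u''+bu+\sigma u^k$, $q=-\sgn(\alpha\beta)w'$ and $X=(u,p,w,q)$. Then
\begin{equation}\label{system}
u'=p,\qquad p'=w-bu-\sigma u^k,\qquad w'=-\sgn(\alpha\beta)q,\qquad q'=u .
\end{equation}
This system is Hamiltonian for $\Omega=du\wedge dp+dw\wedge dq$, with
\[
H=\tfrac12\bigl(p^2-\sgn(\alpha\beta)q^2-uN\bigr),\qquad N=2w-bu-\tfrac{2\sigma}{k+1}u^k .
\]
It is reversible under $(u,p,w,q)\mapsto(u,-p,w,-q)$. We call $z_0$ a \emph{symmetric point} of an orbit if $p(z_0)=q(z_0)=0$. About such a point $u,w$ are even and $p,q$ are odd.

On any bounded interval $I$,
\begin{equation}\label{localbound}
\sup_I|X|\le C\|u\|_{L^1(I)},
\end{equation}
where $C$ depends on upper bounds for $|I|$, $1/|I|$ and $\sup_I|u|$. Indeed, up to errors $O(\|u\|_{L^1(I)})$ in $C^1(I)$, $u$ is a cubic polynomial and $w$ is the second derivative of that polynomial; and all norms on cubics are equivalent. Hence every solitary wave satisfies
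\begin{equation}\label{decay}
X\in L^2(\R),\qquad X(\pm\infty)=0,\qquad H=0 .
\end{equation}

\subsection{Factorization of the Profile}

\begin{proposition}[Factorization]\label{factor}
Let $\alpha\beta>0$ and $g(u)=\frac{\sigma k}{2(k+1)}u^{k-1}$. Every nonzero solution of \eqref{system} with $H=0$ has the form
\begin{equation}\label{product}
u=\phi\psi,\qquad p=\phi'\psi+\phi\psi',\qquad q=\phi'\psi-\phi\psi',\qquad N=4\phi'\psi',
\end{equation}
where $\phi,\psi$ are nontrivial solutions of
\begin{equation}\label{schr}
\phi''+\Bigl(\frac{b-2}4+g(u)\Bigr)\phi=0,\qquad\psi''+\Bigl(\frac{b+2}4+g(u)\Bigr)\psi=0 .
\end{equation}
The pair is unique up to $(\phi,\psi)\mapsto(\lambda\phi,\psi/\lambda)$.
\end{proposition}

\begin{proof}
The matrix with rows $(u,\frac{p-q}2)$ and $(\frac{p+q}2,\frac N4)$ is nonzero and has determinant $-H/2=0$. At a given point it therefore equals $(\phi,\phi')^{\mathsf T}(\psi,\psi')$, uniquely up to the stated scaling. Solve \eqref{schr} with these data and with $u=\phi\psi$. Differentiation shows that \eqref{product} defines a solution of \eqref{system}, which must be the given one. Since \eqref{schr} is linear once $u$ is known, $\phi$ and $\psi$ exist as long as $X$ does.
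\end{proof}

For $k=2$ the operator in \eqref{schr} is the Lax operator of the KdV equation, where products of its solutions play a familiar role.

When $b>2$ we put $\kappa_1=\frac12\sqrt{b-2}$ and $\kappa_2=\frac12\sqrt{b+2}$, and use the Pr\"ufer variables
\[
(\phi,\phi')=R_1(\sin\theta_1,\kappa_1\cos\theta_1),\qquad(\psi,\psi')=R_2(\sin\theta_2,\kappa_2\cos\theta_2),\qquad\rho=R_1R_2 .
\]
Then $u=\rho\sin\theta_1\sin\theta_2$, $\rho\asymp|X|$ near the origin, and
\begin{equation}\label{prufer}
\theta_j'=\kappa_j+\frac{g(u)}{\kappa_j}\sin^2\theta_j,\qquad(\log\rho)'=-g(u)\sum_{j=1}^2\frac{\sin\theta_j\cos\theta_j}{\kappa_j}.
\end{equation}

\section{Nonexistence of Solitary Waves}\label{nonexistence}

\begin{theorem}[Nonexistence]\label{none}
Equation \eqref{profile} has no solitary wave in the following cases.
\begin{enumerate}
\item $\alpha\beta<0$.
\item $\alpha\beta>0$, $\sigma=-1$ and $b\le2$.
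\item $\alpha\beta>0$, $b>2$ and $(k,b)\ne(2,\frac52)$.
\item $\alpha\beta>0$, $\sigma=1$ and $b=2$.
\end{enumerate}
\end{theorem}

Case 1 is the argument of \cite{Le,GS}, and Case 2 is a standard integral identity. The new cases are 3 and 4.

\begin{proof}
Suppose that a solitary wave exists, so that \eqref{decay} holds.

\emph{Case 1.} The function $q$ has a nonzero extremum. There $u=0$, and $H=0$ gives $p^2+q^2=0$, a contradiction.

\emph{Case 2.} For $\alpha\beta>0$ we have
\begin{equation}\label{virial}
(up-wq)'=p^2+q^2-bu^2-\sigma u^{k+1}.
\end{equation}
Add $(2uq)'=2pq+2u^2$ and integrate. This gives $\int[(p+q)^2+(2-b)u^2+u^{k+1}]=0$, and $k$ is odd. Hence $u=0$.

\emph{Case 3.} If $k\ge3$, then $(\log\rho)'=O(|X|^2)$ is integrable, which contradicts $\rho\to0$. If $k=2$, then $(\log\rho)'=\rho\,\Theta(\theta_1,\theta_2)$, where $\Theta$ is a combination of the functions $e^{i(m\theta_1+n\theta_2)}$ with $(|m|,|n|)=(1,1),(3,1),(1,3)$. The frequency $m\kappa_1+n\kappa_2$ can vanish only if $\kappa_2=3\kappa_1$, that is, $b=\frac52$. Thus $\Theta=(\kappa_1\partial_{\theta_1}+\kappa_2\partial_{\theta_2})\Theta_1$ for a trigonometric polynomial $\Theta_1$. Now $(\log\rho-\rho\Theta_1)'=O(|X|^2)$, with the same contradiction.

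\emph{Case 4.} It suffices to find, for large $z$, a positive function $E$ that tends to zero and satisfies $|E'|\le C|X|^2E$, since no such function exists when $X\in L^2$. Write $(\psi,\psi')=R(\sin\theta,\cos\theta)$. Then
\[
\phi''=-g\phi,\quad\theta'=1+g\sin^2\theta,\quad(\log R)'=-g\sin\theta\cos\theta,\quad|X|\asymp R(|\phi|+|\phi'|).
\]

Let $k\ge3$. Then $g\in L^1$, so $R$ has a positive limit. Write $\sin^{k-1}\theta=m+h'(\theta)$ with $h$ periodic, so that $m>0$ for odd $k$ and $m=0$ for even $k$. With $a=\frac k{2(k+1)}R^{k-1}$ and $v=\phi'+a\phi^kh(\theta)$ we find
\[
v'=-am\phi^k+O\bigl(|\phi|^{k-1}(|v|+|\phi|^k)\bigr).
\]
Hence $E=\frac12v^2+\frac{am}{k+1}\phi^{k+1}+\phi^{2k}$ satisfies $|E'|\le C|\phi|^{k-1}E\le C|X|^2E$.

Let $k=2$, so that $g=u/3$. Put $h_1=\frac19\sin^3\theta$, let $h_2$ be a periodic primitive of $h_1$, and define
\[
\log\tilde R=\log R+R\phi\,h_1(\theta)-R\phi'h_2(\theta).
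\]
Then $(\log\tilde R)'=O(|X|^2)$ and $\tilde R=R(1+O(|X|))$. So $R$ again has a positive limit. The functions $\Phi=e^{-w/3}\phi$ and $v=e^{w/3}(\phi'+q\phi/3)$ satisfy $|X|\asymp|\Phi|+|v|$ and
\[
\Phi'=e^{-2w/3}v,\qquad v'=-\tfrac19q^2e^{2w/3}\Phi .
\]
Since $q=-\tilde R\Phi\cos\theta+O(|v|+\Phi^2)$, we have
\[
v'=-\tfrac19\tilde R^2\Phi^3\cos^2\theta+O\bigl(|X|^2(|v|+\Phi^2)\bigr).
\]
Take $E=\frac12v^2+\frac1{72}\tilde R^2(\Phi^4+2\Phi^3v\sin2\theta)\asymp v^2+\Phi^4$. In $E'$ the leading terms, proportional to $\Phi^3v$, cancel. The others are $O(|X|^2E)$.
\end{proof}

\section{Existence of Solitary Waves}\label{existence}

\begin{theorem}[The Exact Range of Speeds]\label{main}
Let $k\ge2$ be an integer and $\alpha\beta\ne0$.
\begin{enumerate}
\item Equation \eqref{pde} has a solitary wave of speed $c$ if and only if $\alpha\beta>0$, $\beta^k>0$, and one of the following holds:
\[
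{\rm(a)}\ \ c\sgn\beta>-2\sqrt{\alpha\beta};\qquad\quad{\rm(b)}\ \ k=2\ \text{ and }\ c\sgn\beta=-\tfrac52\sqrt{\alpha\beta}.
\]
\item In case {\rm(b)} there are infinitely many solitary waves, no two of them translates of each other, and at least one is even. In the units of \eqref{profile}, each wave satisfies
\begin{equation}\label{tail}
u(z)=\frac{3\sqrt2}z\Bigl(\sin\frac{z-z_\pm}{\sqrt2}-\sin\bigl(\sqrt2(z-z_\pm)\bigr)\Bigr)+O\Bigl(\frac{\log|z|}{z^2}\Bigr)
\end{equation}
as $z\to\pm\infty$, for some constants $z_\pm$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{decay}, the waves in case (b) have $u,u',\partial_z^{-1}u\in L^2$. They belong to the same energy space as the ground states.
\end{remark}

\begin{remark}
Square integrability is used only in Cases 3 and 4 of Theorem \ref{none}. For those parameters we make no claim about profiles that tend to zero but have infinite momentum $\int u^2$.
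\end{remark}

Necessity in Theorem \ref{main} is Theorem \ref{none}. Sufficiency of (a) is the result of \cite{LV,LL}, whose proof we recall briefly. For $b<2$ the form $Q(v)=\int[v'^2-bv^2+(\partial_z^{-1}v)^2]$ is the square of a Hilbert norm that controls $H^1$. A maximizing sequence for $\int v^{k+1}$ on $\{Q=1\}$ does not vanish in $L^\infty$. After translation, a subsequence has a weak limit $v$ with $t=Q(v)\in(0,1]$. The Brezis--Lieb splitting gives $1\le t^{(k+1)/2}+(1-t)^{(k+1)/2}$, so $t=1$. Thus $v$ is a maximizer, and a multiple of it solves \eqref{profile} with $\sigma=1$.

The rest of the paper treats case (b). From now on
\[
\alpha\beta>0,\qquad k=2,\qquad b=\tfrac52,\qquad g(u)=u/3,\qquad\kappa_1=\kappa:=8^{-1/2},\qquad\kappa_2=3\kappa,
\]
and ``orbit'' means a nonzero solution of \eqref{system} with $H=0$. The plan is as follows. A return map has an unstable curve at the origin. If no orbit through this curve had a symmetric point, the curve would be confined to a bounded set $\cD$. Its limit set would then either touch a symmetric periodic orbit on $\partial\cD$ or force a fixed point in $\cD$. We exclude both possibilities.

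\subsection{The Return Map and Two Theorems on Planar Maps}

The zeros of $\phi$ are the times at which the orbit meets the plane
\[
\Sigma=\{u=0,\ p=q\}\subset\{H=0\},
\]
on which we use the coordinates $(w,q)$. For $P\in\Sigma\setminus\{0\}$, let $T(P)$ be the state at the next zero of $\phi$, if there is one. Zeros of $\phi$ are simple, so $T$ is analytic and injective on an open domain. Where $q\ne0$ the section is transverse to the flow in $\{H=0\}$, and between such points $T$ preserves $dw\wedge dq$. Points of $\Sigma$ with $q=0$ are symmetric points of their orbits.

We use two published results. The first is quoted in the special case we need.

\begin{theorem}[McGehee's Stable Manifold Theorem \cite{Mc}]\label{mcgehee}
Let a real analytic map have the form $(x,y)\mapsto(x-ax^2,\,y+a'xy)+O(|(x,y)|^3)$, with $a,a'>0$. There is a sector $\{0\le x\le\delta,\ |y|\le\delta'x\}$ such that the points whose iterates remain in the sector and tend to $0$ form the graph of a differentiable function of $x\in[0,\delta]$.
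\end{theorem}

\begin{theorem}[Cartwright--Littlewood Theorem \cite{CL}]\label{cl}
If an orientation preserving homeomorphism of the plane maps a nonempty compact connected set with connected complement onto itself, then it has a fixed point in that set.
\end{theorem}

\subsection{Analysis Near the Origin}

On $\Sigma$ take $\theta_1=0$ and $\theta_2=\theta$, so that $(w,q)=(6\kappa^2\rho\cos\theta,\kappa\rho\sin\theta)$. Use $s=\theta_1\in[0,\pi]$ as the independent variable in \eqref{prufer}. The resulting system is analytic near $\rho=0$, and $\theta_2=3s+\theta+O(\rho)$. At $s=\pi$ we change the signs of $\phi$ and $\psi$, so the new angle is $\bar\theta=\theta_2-3\pi$. The only integrals that contribute at first order are
\[
\int_0^\pi\sin^3s\,\sin(3s+\theta)\,ds=-\frac\pi8\cos\theta,\qquad\int_0^\pi\sin^2s\cos s\,\sin(3s+\theta)\,ds=-\frac\pi8\sin\theta .
\]
Therefore $T$ is analytic in $(\rho,\theta)$ up to $\rho=0$, with
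\begin{equation}\label{T}
\bar\rho=\rho+\tfrac\pi3\rho^2\sin\theta+O(\rho^3),\qquad\bar\theta=\theta+\pi\rho\cos\theta+O(\rho^2).
\end{equation}
The return time is
\begin{equation}\label{time}
\tau=\pi/\kappa+O(\rho|\cos\theta|+\rho^2).
\end{equation}
In terms of $\xi=\rho\cos\theta$ and $\eta=\rho\sin\theta=q/\kappa$,
\begin{equation}\label{xieta}
\bar\xi=\xi\bigl(1-\tfrac{2\pi}3\eta\bigr)+O(\rho^3),\qquad\bar\eta=\eta+\pi\xi^2+\tfrac\pi3\eta^2+O(\rho^3).
\end{equation}
So for small $\rho$,
\begin{equation}\label{drift}
\bar\eta-\eta\ge\rho^2,\qquad|\bar\rho-\rho|\le2(\bar\eta-\eta).
\end{equation}
Summing these inequalities along an orbit gives the following.

\begin{proposition}[Passage Near the Origin]\label{passage}
There is $\rho_*>0$ such that, for a point of $\Sigma$ with $0<\rho=\rho_0<\rho_*$, the forward iterates satisfy $\rho\le3\rho_0$ as long as $q<0$, and the backward iterates satisfy $\rho\le3\rho_0$ as long as $q>0$. If all forward iterates have $q<0$, they tend to $0$.
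\end{proposition}

Put $\vartheta=\theta-\frac\pi2-\lambda\rho$, with the constant $\lambda$ chosen to remove the $\rho^2$ term from $\bar\vartheta$. Then $T^{-1}$ takes the form
\[
(\rho,\vartheta)\mapsto(\rho-\tfrac\pi3\rho^2,\ \vartheta+\pi\rho\vartheta)+O(|(\rho,\vartheta)|^3).
\]
Theorem \ref{mcgehee} provides a curve $\Gamma=\{\gamma(\rho):0<\rho\le\delta\}\subset\Sigma$ with $T^{-1}\Gamma\subset\Gamma$, on which $\theta\to\pi/2$ as $\rho\to0$. Every orbit through $\Gamma$ tends to $0$ as $z\to-\infty$. We may take $\delta$ as small as we like.

\subsection{Analysis of the Laps}

A \emph{lap} is the part of an orbit between consecutive zeros of $u$. On it $q$ is monotone and $\epsilon=\sgn u$ is constant. We regard
\[
r=|u|,\qquad y=r^{3/2}
\]
as functions of $q$. This change of variables comes from the theory of fourth order equations \cite{PT,BV}. From $H=0$ we get
\begin{equation}\label{energy}
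p^2=q^2+uN,\qquad2up'-p^2=-q^2-bu^2-\tfrac43u^3 .
\end{equation}
It follows that $y_q=\frac32p\,r^{-1/2}$ and
\begin{equation}\label{lap}
-y_{qq}=f_\epsilon(q,y):=\tfrac34q^2y^{-5/3}+\tfrac34b\,y^{-1/3}+\epsilon y^{1/3}.
\end{equation}
By reversibility, $y(-q)$ is also a lap, of the same sign.

At a zero of $u$ we have $|p|=|q|$. If $q=0$ there, then $u''=w\ne0$. Consequently, near an end $q_0$ of a lap,
\begin{equation}\label{ends}
y\asymp|q-q_0|^m,\quad y_q=O(|q-q_0|^{m-1}),\qquad m=\begin{cases}3/4,&q_0\ne0,\\1,&q_0=0.\end{cases}
\end{equation}

We also need a bound on the time between returns. Where $\phi\ne0$, the function $v=\phi'/\phi+q/3$ satisfies $v'=-\kappa^2-(v-q/3)^2$. If $|q|\le M$, this gives $v'\le-(1+v^2)/C_M$. Thus
\begin{equation}\label{riccati}
\text{an interval on which }\phi\ne0\text{ and }|q|\le M\text{ has length at most }\pi C_M .
\end{equation}

\begin{proposition}[Comparison of Laps]\label{compare}\hfill
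\begin{enumerate}
\item Let $y,\bar y$ describe pieces of orbits with the same sign $\epsilon$, positive on $(q_1,q_2)$, with $y\le\bar y$ at $q_1$ and $q_2$. Then either $y<\bar y$ on $(q_1,q_2)$ or $y\equiv\bar y$.
\item Suppose a lap has range $[-\mu,A]$. If $0<A<\mu$, then $y(s)<y(-s)$ for $0<s\le A$, and $p<0$ at $q=0$. If $A=\mu$, the lap has a symmetric point at $q=0$.
\item Consider three orbits starting at the same $(u,p,q)=(0,p_0,q_0)$, $q_0\ne0$, with $w$ equal to $w_1<w_2<w_3$. If the first and third complete a lap, so does the second, and its final value of $q$ lies in the closed interval between theirs.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Consider a component of $\{y>\bar y\}$. If $\epsilon=-1$, then $f_\epsilon$ decreases in $y$. So $y-\bar y$ is convex there and vanishes at both ends, which is impossible. If $\epsilon=1$, then $f_\epsilon/y$ decreases in $y$, so $y_q\bar y-y\bar y_q$ is strictly increasing. But it is nonnegative at the left end and nonpositive at the right end; where both functions vanish, its limit is $0$ by \eqref{ends}. Hence $y\le\bar y$. Interior contact forces $y\equiv\bar y$ by uniqueness for \eqref{lap}.

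2. Apply part 1 to $y(s)$ and $y(-s)$ on $[0,A]$, and note that $y_q(0)=0$ if and only if $y$ is even.

3. Near the start, $p^2=q_0^2+2\epsilon w_jr+O(r^2)$ and $|dq/dr|=r/|p|$. So the three graphs are strictly ordered near $q_0$, with the second in the middle. By part 1 they cannot meet again while positive. Hence $u$ and $q$ stay bounded on the second orbit as long as $u\ne0$. That orbit cannot blow up during this time, and by \eqref{riccati} it completes a lap. The ordering of the graphs gives the ordering of the ends.
\end{proof}

\begin{definition}[The Set $\cD$]
Let $\cD$ be the set of $P\in\Sigma$ such that $T(P)$ is defined and the orbit from $P$ to $T(P)$ consists of four laps, on which $q$ runs through
\[
\ell\nearrow A\searrow-\mu\nearrow B\searrow\ell',\qquad0<\ell<A<\mu,\quad0<\ell'<B<\mu .
\]
We number the laps in this order and write $h_j$ for the maximum of $r$ on lap $j$.
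\end{definition}

All these zeros of $u$ are simple, so $\cD$ is open. As $(\rho,\theta)\to(0,\pi/2)$,
\[
u/\rho\to\sin s\cos3s,\qquad q/(\kappa\rho)\to\cos s\cos3s+3\sin s\sin3s
\]
in $C^1[0,\pi]$. At the five zeros of the first limit, the second takes the values $1,\frac32,-3,\frac32,1$. After decreasing $\delta$ we therefore have $\Gamma\subset\cD$.

\begin{proposition}[Shape and Size of the Laps]\label{shape}
For orbits from $P\in\cD$ to $T(P)$ the following hold.
\begin{enumerate}
\item On laps 1, 3 and 4, $y$ is strictly concave, and $h_4\le1$.
\item On lap 2, $y$ attains its maximum at some $q_*<0$ and is strictly concave on $[-\mu,q_*]$. Each level $r=a$ with $0<a<\min(1,h_2)$ is met exactly twice, transversally.
\item $|X|$, $\tau$ and $1/\tau$ are bounded uniformly in $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $f_{+1}>0$, and $f_{-1}>0$ whenever $r<15/8$. The first fact gives concavity on laps 1 and 3. By Proposition \ref{compare}, the maxima on laps 2 and 3 occur at negative $q$. At the maximum on lap 2 we have $f_{-1}\ge0$. To its left $q^2$ is larger and $y$ is no larger, so $f_{-1}>0$ there. Moreover every critical point with $r\le1$ is a strict local maximum. This proves part 2.

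Next put $Z=N/q^2$, so that $p^2=q^2(1+uZ)$. On an arc where $pq<0$,
\[
\frac{dZ}{du}=-\frac1{q^2}\Bigl(\frac52+\frac43u-2\sqrt{1+uZ}\Bigr).
\]
Where $Z=1$ we have $u>-1$ and $2\sqrt{1+u}\le2+u$, so $dZ/du<0$. On such an arc, therefore, $Z>1$ persists as $u$ decreases, and $Z\le1$ persists as $u$ increases.

Apply this to the arc from the zero of $q$ in lap 3 to the first zero of $p$ in lap 4. It has $p<0<q$, and $Z=+\infty$ at its start. At its end $1+uZ=0$ and $Z\ge1$, so $r\le1$. Since $y$ is strictly concave while $r<15/8$, this point is the maximum of lap 4. Part 1 follows.

Now consider the arc from $q_*$ in lap 2 to the maximum of lap 3, on which $p>0>q$. If $Z>1$ at $u=0$, then $h_2\le1$ in the same way. In that case $0\le y\le1$ and $-y_{qq}\ge7/8$ on lap 2, which bounds $\mu$. Otherwise $p\le|q|\sqrt{1+u}$ on the rising part of lap 3. Integrating $u\,du=p\,dq$ gives $h_3^2/\sqrt{1+h_3}\le\mu^2$. On the other hand $-y_{qq}\ge y/h_3$ on lap 3, so Sturm comparison gives $\mu^2\le\pi^2h_3$. These two inequalities bound $h_3$ and $\mu$.

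Thus $|q|\le\mu\le C$ in both cases. On any lap, $-y_{qq}\le C+(\max y)^{1/3}$ wherever $y\ge1$. Hence $\max y\le C(1+(\max y)^{1/3})$, and $u$ is bounded. The return time is bounded above by \eqref{riccati} and below by Sturm comparison for $\phi$. Finally \eqref{localbound} bounds $X$.
\end{proof}

\begin{proposition}[Geometry of $\cD$]\label{geometry}
The set $\cD$ is bounded, and $T$ is defined on $\overline\cD\setminus\{0\}$. The orbit of every point of $\partial\cD\setminus\{0\}$ has a symmetric point. Every component of $\cD$ is simply connected.
\end{proposition}

\begin{proof}
The first statement follows from Proposition \ref{shape}(3) and continuous dependence.

Suppose the orbit of $P\in\overline\cD\setminus\{0\}$ has no symmetric point. Then $|p|=|q|\ne0$ at every zero of $u$. So the orbit has four laps up to $T(P)$, like its neighbors in $\cD$, with $0<\ell<A\le\mu$ and $0<\ell'<B\le\mu$. Equality is excluded by Proposition \ref{compare}(2). Hence $P\in\cD$.

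Let $J\subset\cD$ be a Jordan curve and $D$ its closed interior. Each point of $D$ lies on a segment $q=\text{const}$ with both ends on $J$. By Proposition \ref{compare}(3), its orbit completes a first lap with $A>\ell>0$. The map sending $(w,q)$ to its value at the end of this lap is continuous and injective on $D$. It therefore maps $D$ onto the closed interior of the image of $J$, and we can repeat the argument for the other three laps. Each defining condition of $\cD$ confines the end value of a lap to an interval determined by its starting value, so it passes from the curve to its interior. The zeros of $u$ at $A,-\mu,B$ have $p=-q$, and the zero at $\ell'$ has $p=q$. Thus $D\subset\cD$.
\end{proof}

\subsection{Periodic Orbits}

The function $G=pq+\frac12(w^2-u^2+bq^2)$ satisfies
\begin{equation}\label{G}
G'=-u^2q .
\end{equation}

\subsubsection{The Moment Calculation}

\begin{proposition}[Absence of Fixed Points]\label{nofixed}
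$T$ has no fixed point in $\cD$.
\end{proposition}

\begin{proof}
Over a period of such an orbit, \eqref{system} and \eqref{G} give $\oint q\,dz=\oint uq\,dz=\oint u^2q\,dz=0$. Define
\[
F(a)=-\oint(u-a)_+\,q\,dz=-\oint(a-u)_+\,q\,dz .
\]
This function is continuous and compactly supported, and $\int_\R F=-\frac12\oint u^2q\,dz=0$.

For $a\ge0$, let $r_L$ and $r_S$ be the graphs of laps 3 and 1 respectively. For $a<0$, let them be the graphs of laps 2 and 4. Extend them by zero. By Proposition \ref{compare},
\begin{equation}\label{order}
r_L(s)<r_L(-s),\qquad r_S(s)<r_L(-s)\qquad(0<s<\mu).
\end{equation}
Put $\Lambda(r)=(1-|a|/r)_+$ and $\Lambda(0)=0$. Since $dz=|dq|/r$,
\begin{equation}\label{F}
F(a)=\int_0^\mu s\bigl[\Lambda(r_L(-s))-\Lambda(r_L(s))-\Lambda(r_S(s))\bigr]ds .
\end{equation}
Thus $F>0$ just below $h_3$. It follows that $F$ has a negative minimum, at a level which we now call $a$.

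By \eqref{order}, both subtracted terms in \eqref{F} must contribute at this level. In particular $|a|<h_4\le1$ if $a<0$. Proposition \ref{shape} then gives
\[
\{r_L>|a|\}=(-q_1,q_2),\qquad\{r_S>|a|\}=(q_3,q_4),\qquad q_1,\dots,q_4>0 .
\]
The orbit meets $u=a$ exactly four times, with $|p|=p_j>0$ at the point corresponding to $q_j$. So $F$ is $C^2$ near $a$, with $F'(a)=\oint_{u>a}q\,dz$, and
\[
F(a)-aF'(a)=\tfrac12(q_1^2-q_2^2+q_3^2-q_4^2),\qquad F''(a)=\frac{q_1}{p_1}-\frac{q_2}{p_2}-\frac{q_3}{p_3}-\frac{q_4}{p_4}.
\]
From $F(a)<0$ and $F'(a)=0$ we obtain $q_1<q_2+q_4$.

We claim that $p_j\le p_1$ for $j=2,4$. Follow the graph from $q_j$ in the direction of increasing $r$, up to its first critical point, at height $r_0$. The branch through $-q_1$ rises monotonically at least to that height, by Proposition \ref{shape} and \eqref{order}. Parametrize both branches by $r$. By \eqref{order}, $|q_j(r)|\le q_1(r)$. By \eqref{energy}, on each branch
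\[
\frac d{dr}\frac{p^2}r=-\frac{q^2}{r^2}-b-\frac43\epsilon r .
\]
Hence $(p_1(r)^2-p_j(r)^2)/r$ is nonincreasing. It is nonnegative at $r_0$, where $p_j=0$, and the claim follows.

Therefore $F''(a)<(q_1-q_2-q_4)/p_1<0$, which is impossible at a minimum.
\end{proof}

\subsubsection{The Trace Calculation}

\begin{proposition}[Symmetric Periodic Orbits]\label{symmetric}
Let $P=(w_0,0)\ne0$ be a fixed point of $T$ with return time $2L$. Suppose that $L$ is a symmetric point with $u(L)\ne0$, and that $u$ has exactly one zero $z_1$ in $(0,L)$. Then $P$ is not a limit of points whose forward $T$-orbits lie in $\cD$.
\end{proposition}

\begin{proof}
\emph{Step 1: the action.} Put $x=|q(z_1)|$. On $[0,L]$ the orbit consists of a lap and a half-lap, both graphs over $0\le|q|\le x$. The half-lap has $y_q(0)=0$. Set
\[
Q=\int_0^L(p^2-bu^2+q^2)\,dz,\qquad U=\int_0^Lu^3\,dz,\qquad J_n=\tfrac12Q-\tfrac n3U\quad(n=0,1).
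\]
Each of the two graphs contributes to $J_n$ the integral
\[
\int_0^x\Bigl(\frac29y_q^2-\frac b2y^{2/3}+\frac12q^2y^{-2/3}-\frac{n\epsilon}3y^{4/3}\Bigr)dq .
\]
The Euler--Lagrange equation is \eqref{lap} with $\epsilon$ replaced by $n\epsilon$. The case $n=0$ corresponds to the linearization of \eqref{system} at the origin.

A solution $y$ strictly minimizes this integral among graphs $\bar y$ with the same type of behavior at the ends. If $n\epsilon\le0$, the last three terms are strictly convex in $y$, and the difference of the integrands is at least $\frac49\bigl(y_q(\bar y-y)\bigr)_q$. If $n\epsilon=1$, they are strictly convex in $y^2$, and Picone's inequality $\bar y_q^2\ge y_q(\bar y^2/y)_q$ gives the lower bound $\frac29\bigl(y_q(\bar y^2-y^2)/y\bigr)_q$. In both cases the boundary terms vanish, by \eqref{ends} or because $y_q(0)=0$.

The linear system has the zero energy solution
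\[
u_0=\lambda(\cos t-\cos2t),\qquad t=z/\sqrt2\in[0,\pi].
\]
It also consists of a lap and a half-lap. Choose $\lambda$, with the sign of $w_0$, so that it has the same value of $x$. Then $Q(u_0)=0$ and $U(u_0)=-\frac34\sqrt2\,\pi\lambda^3$. For the given orbit, \eqref{virial} yields $Q=U$. Minimality for $n=0$ gives $Q>0$. Minimality for $n=1$ then gives $0<\frac16U\le-\frac13U(u_0)$, so $\lambda>0$. We conclude that
\begin{equation}\label{positive}
Q=U>0,\qquad w_0>0 .
\end{equation}
Thus $u>0$ on $(0,z_1)$, $u<0$ on $(z_1,L]$, and $q>0$ on $(0,L)$.

\emph{Step 2: the variational equations.} Let $(\hat u,\hat p,\hat w,\hat q)$ solve the linearization of \eqref{system} along the orbit and be tangent to $\{H=0\}$. The variation of $u$ at fixed $q$ is $\nu=\hat u-p\hat q/u$. Linearizing \eqref{lap} and using \eqref{energy}, we find
\begin{equation}\label{jacobi}
\nu''=\Bigl(\frac{p^2+3q^2}{2u^2}+\frac b2\Bigr)\nu\qquad\text{where }u\ne0 .
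\end{equation}
As $z\to z_1$ we have $u\nu\to x\hat q(z_1)$, and $\nu\to0$ if $\hat q(z_1)=0$. So if $\nu$ stays away from zero on one side of $z_1$, then $\hat q(z_1)$ is nonzero and has the sign of $u\nu$ there. We use three solutions.
\begin{itemize}
\item $e_0$ equals $(0,0,1,0)$ at $z=0$. Then $\nu\sim z^2/6$, so $\nu$ is positive and increasing on $(0,z_1)$. Hence $\hat q_0(z_1)>0$.
\item $e_1$ has $\hat u=-1$ and $\hat p=\hat q=0$ at $z=L$. Then $\nu(L)=-1$ and $\nu'(L)=0$, so $\nu\le-1$ on $(z_1,L)$. Hence $\hat q_1(z_1)>0$.
\item $e_2$ equals $(0,-1,0,0)$ at $z=L$. Then $\nu(L)=0$ and $\nu'(L)=-1$, so $\nu$ is positive and decreasing on $(z_1,L)$. Hence $\hat q_2(z_1)<0$.
\end{itemize}
At $z=0$ and $z=2L$, tangency means $\hat u=0$, and the flow direction is $(0,w_0,0,0)$. So $(\hat w,\hat q)$ are coordinates modulo the flow, and in them the linearized flow over $[0,2L]$ is $DT(P)$. Let $(a_j,d_j)$ be the coordinates of $e_j$ at $z=0$. By reversibility, $e_1$ and $e_2$ have coordinates $(a_1,-d_1)$ and $(-a_2,d_2)$ at $z=2L$. Also $a_1d_2-a_2d_1=\Omega(e_1,e_2)=1$. Therefore
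\begin{equation}\label{trace}
\det DT(P)=1,\qquad\operatorname{tr}DT(P)=2+4a_2d_1 .
\end{equation}

\emph{Step 3: $d_1>0$.} Varying $w_0$ gives a family of first laps, with tangent $e_0$. Varying $u(L)$, with $p(L)=q(L)=0$, gives a family of half-laps, with tangent $e_1$. By Step 2 each family can be parametrized by its end value $x$ of $q$. Let $W_+(x)$ and $W_-(x)$ be the respective values of $w$ at that end, and let $S(x)$ be the sum of the two actions $J_1$. The boundary form in the first variation is $p\,du-w\,dq-H\,dz$, so $S'=W_--W_+$.

Use $t$ times the periodic orbit as a competitor in Step 1. For $t$ near $1$ this gives $S(tx)\le\frac12t^2Q-\frac13t^3U$, with equality at $t=1$. By \eqref{positive}, $x^2S''(x)\le Q-2U<0$. Evaluating the constant $\Omega(e_0,e_1)$ at $0$ and at $z_1$, we obtain
\[
d_1=\hat q_0(z_1)\,\hat q_1(z_1)\,\bigl(W_+'(x)-W_-'(x)\bigr)>0 .
\]

\emph{Step 4: if $d_2\ge0$, then $a_2<0$.} For $e_2$ we have $\nu\to-\infty$ as $z\uparrow z_1$. As $z\downarrow0$, $\nu\to-\infty$ if $d_2>0$ and $\nu\to0$ if $d_2=0$. By \eqref{jacobi}, $\nu\le0$ on $(0,z_1)$. Thus $u\nu\le0$ on $(0,L)$, strictly on $(z_1,L)$. Linearizing \eqref{G} gives $(\hat G+uq\hat q)'=-qu\nu$, where $\hat G$ is the variation of $G$. Since $\hat G(0)=w_0a_2$ and $\hat G(L)=0$,
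\[
w_0a_2=\int_0^Lqu\nu\,dz<0 .
\]

\emph{Step 5: conclusion.} Suppose that $P_j\to P$ and $T^nP_j\in\cD$ for all $n\ge0$. Along a subsequence, $(P_j-P)/|P_j-P|$ tends to a unit vector $\zeta$. Write $DT(P)^n\zeta=s_n(a_1,d_1)+t_n(a_2,d_2)$. Orbits from $\cD$ have $\ell,\ell'>0$, and $p<0$ at the zero of $q$ in lap 2, which for large $j$ is the zero near $L$. In the limit these inequalities become
\[
t_nd_2\ge|s_n|d_1,\qquad t_n\ge0 .
\]
As $d_1>0$ and $(s_n,t_n)\ne0$, we get $t_n>0$ and $d_2\ge0$. By \eqref{trace} and Step 4,
\[
t_{n+1}-2t_n+t_{n-1}=4a_2d_1t_n,\qquad a_2d_1<0 .
\]
A positive concave sequence is nondecreasing. Its second differences here are then at most $4a_2d_1t_0<0$, which forces it to become negative. This is a contradiction.
\end{proof}

\subsection{The Reversibility Argument}

An orbit that tends to $0$ as $z\to-\infty$ and has a symmetric point is homoclinic, as in \cite{CMJ}. We now find one.

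\begin{proposition}[Existence of an Even Homoclinic Orbit]\label{even}
Some orbit through $\Gamma$ has a symmetric point.
\end{proposition}

\begin{proof}
Suppose not. Let $I\subset\Gamma\subset\cD$ be the closed arc from $T^{-1}\gamma(\delta)$ to $\gamma(\delta)$. If $T^nI\subset\cD$, then $T^{n+1}I$ is an arc sharing an end with $T^nI$, and it avoids $\partial\cD$ by Proposition \ref{geometry}. So $T^nI\subset\cD$ for all $n\ge0$. The set
\[
K=\bigcap_{n\ge0}\overline{\bigcup_{j\ge n}T^jI}\subset\overline\cD
\]
is nonempty, compact and connected. The backward orbit of a point of $T^jI$ stays in $\{q>0\}$ and reaches $I$. By Proposition \ref{passage}, the arcs $T^jI$ are bounded away from $0$. Hence $0\notin K$, $T$ is continuous near $K$, and $T(K)=K$.

Suppose that $P\in K\cap\partial\cD$. Its orbit is defined on $\R$, has $q\ge0$ at every zero of $\phi$, and has a symmetric point. Reflection about that point permutes the zeros of $\phi$ and changes the sign of $q$. So $q=0$ at every zero of $\phi$, and each of these zeros is a symmetric point.

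On each interval between consecutive zeros of $\phi$ we have $\max q\le-\min q$, because this holds for orbits from $\cD$. Reflecting such an interval onto the next one gives equality. Thus, along points of $\cD$ converging to $P$, $\max(A,B)$ and $\mu$ have the same positive limit $\mu_0$. Inside a return interval the zeros of $u$ are those of $\psi$, and are simple. It follows that the orbit from $P$ to $T(P)$ contains a lap with range $[-\mu_0,\mu_0]$, and has at most three interior zeros of $u$.

By Proposition \ref{compare}(2), that lap has a symmetric point $L$ with $u(L)\ne0$. Reflection about $L$ exchanges the ends of the return interval, so $\tau=2L$ and $T(P)=P$. It also pairs the interior zeros of $u$, so there are exactly two. Now $P$ satisfies the hypotheses of Proposition \ref{symmetric}, yet it is a limit of points of the arcs $T^jI$. This contradiction shows that $K\subset\cD$.

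The component of $\cD$ containing $K$ is simply connected, so it contains a closed Jordan domain $D\supset K$. The restriction $T|_D$ is an orientation preserving embedding. By the Schoenflies theorem it extends to an orientation preserving homeomorphism of the plane. The union of $K$ with the bounded components of its complement lies in $D$ and satisfies the hypotheses of Theorem \ref{cl} for this extension. So $T$ has a fixed point in $\cD$, contradicting Proposition \ref{nofixed}.
\end{proof}

\subsection{Asymptotic Decay and Multiplicity of the Waves}

\begin{proposition}[Asymptotic Decay]\label{asymptotic}
Every orbit homoclinic to $0$ satisfies \eqref{tail}. In particular it is a solitary wave.
\end{proposition}

\begin{proof}
By reversibility it suffices to consider $z\to+\infty$. Let $z_n$ be the successive zeros of $\phi$ and $(\rho_n,\theta_n)$ the corresponding points of $\Sigma$. For large $n$, \eqref{drift} shows that $\eta_n$ increases to $0$ and that $\rho_n\le2|\eta_n|$. Hence $\sin\theta_n\le-\frac12$. By \eqref{T},
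\[
\frac1{\rho_{n+1}}-\frac1{\rho_n}=-\frac\pi3\sin\theta_n+O(\rho_n),
\]
so $\rho_n\asymp1/n$. Since $\eta_n<0$, \eqref{xieta} gives $|\xi_n|\le|\xi_{n+1}|+O(n^{-3})$, and so $\xi_n=O(n^{-2})$. Together with \eqref{time}, this yields
\[
\theta_n=-\frac\pi2+O(n^{-1})\pmod{2\pi},\qquad\frac1{\rho_n}=\frac{\pi n}3+O(\log n),\qquad z_n=z_++\frac{\pi n}\kappa+O(n^{-1}).
\]
On $[z_n,z_{n+1}]$, with $s=\kappa(z-z_n)$,
\[
u=\rho_n\sin s\,\sin(3s+\theta_n)+O(\rho_n^2)=\tfrac12\rho_n(\sin2s-\sin4s)+O(n^{-2}).
\]
As $2\kappa=1/\sqrt2$, this is \eqref{tail}.
\end{proof}

\begin{proposition}[Multiplicity]\label{many}
There are infinitely many orbits homoclinic to $0$.
\end{proposition}

\begin{proof}
Suppose there are finitely many. Their intersections with $\Sigma$ accumulate only at $0$. By Proposition \ref{even}, there is then a nondegenerate arc $I\subset\Gamma$ containing exactly one homoclinic point $P$. By the preceding proof, $T^nP$ lies in $\{q<0,\ \rho<\rho_*\}$ for all $n\ge n_0$, for some $n_0$. Shrink $I$ so that $T^{n_0}I$ lies in this set too.

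The other points of $I$ are not homoclinic. By Proposition \ref{passage}, their iterates must leave $\{q<0\}$, and they remain near the origin until they do. Let $n>n_0$ be the first index with $T^nI\not\subset\{q<0\}$. The map $T^n$ is continuous on $I$, and $q<0$ at $T^nP$. So $q=0$ at $T^nP'$ for some $P'\in I$ with $P'\ne P$. The orbit of $P'$ has a symmetric point and is therefore homoclinic, a contradiction.
\end{proof}

Propositions \ref{even}, \ref{asymptotic} and \ref{many} complete the proof of Theorem \ref{main}.

\end{document}
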